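\documentclass{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\mmD}{\mathbb{D}}
\newcommand{\AFB}{\operatorname{AFB}}

\title[PLANAR POSETS]{Planar Posets that are Accessible from Below\\
Have Dimension at Most~$4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A plane diagram of a poset is accessible from below when the exterior
region lies directly beneath each minimal element. Bir\'o, Bosek,
Smith, Trotter, Wang and Young proved that a poset with such a diagram
has dimension at most~$6$, and they left open whether this bound can be
lowered. We show that the dimension is at most~$4$, and we give a
poset on $41$ points for which equality holds.
\end{abstract}

\maketitle

\section{Introduction}

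All posets in this paper are finite. Linear extensions
$L_1,\dots,L_d$ of a poset $P$, not necessarily distinct, form a
\textit{realizer} of $P$ if their intersection is the order of $P$.
Following Dushnik and Miller~\cite{DM}, the least size of a realizer is
the \textit{dimension} of $P$, written $\dim(P)$.

A \textit{plane diagram} of $P$ is a crossing-free drawing of its order
diagram in which each edge is a strictly ascending polygonal arc. A
poset is \textit{planar} if it has such a drawing. Kelly~\cite{Kelly}
showed that planar posets have unbounded dimension, and much work has
gone into finding the conditions under which a bound does exist.
Trotter and Moore~\cite{TM} proved that a planar poset with a
\textit{zero}, that is, a unique minimal element, has dimension at
most~$3$. The dimension of a planar poset is at most $2t+1$ when there
are $t$ minimal elements~\cite{TW}, and it is at most linear in the
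height~\cite{JMW}. More recently, Blake, Hodor, Micek, Seweryn and
Trotter~\cite{PD1,PD2} bounded it in terms of the order $s$ of the
largest standard example in the poset, their bound for planar posets
being $96s+672$. For posets with a zero and a planar cover graph, Blake,
Micek and Trotter~\cite{BMT} obtained $2s+2$.

The \textit{exterior region} of a plane diagram is the unbounded
component of its complement. A minimal element $x$ is \textit{accessible
from below} if all points vertically below $x$ and sufficiently near it
belong to the exterior region. If this is so for every minimal element,
the drawing is an $\AFB$-\textit{diagram} and the poset is an
$\AFB$-\textit{poset}. These notions are due to Bir\'o, Bosek, Smith,
Trotter, Wang and Young~\cite{AFB}, who proved that $\AFB$-posets have
dimension at most~$6$ and did not determine whether $6$ is attained. To
our knowledge, their bound has not been improved. In particular,
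$\AFB$-posets can have $s=3$, so the later results just quoted do not
improve it. Our main theorem gives the exact value.

\begin{theorem}\label{thm:main}
Every $\AFB$-poset has dimension at most~$4$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
There is an $\AFB$-poset of dimension~$4$. It has $41$ points and
height~$3$.
\end{theorem}

Section~\ref{sec:prelim} collects the facts about plane diagrams that we
need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and
Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.
Section~\ref{sec:close} contains some remarks and two questions.

The argument in~\cite{AFB} classifies incomparable pairs by their
position relative to a closed curve through the minimal elements. Ours
is an induction. We cut pieces off the diagram along chains until a zero
can be added to what is left, and then we merge realizers of the pieces
into linear extensions of the remainder. The merging is modeled on the
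work of Trotter, Walczak and Wang~\cite{TWW}, who treated pieces joined
at cut vertices at a cost of two additional linear extensions. Here the
pieces are joined along chains, and we can afford only one extension
beyond the three of Trotter and Moore. What makes this possible is a
stronger inductive statement, together with a rule that decides on which
side each cut is made.

\section{Background Material}\label{sec:prelim}

A linear extension \textit{reverses} an incomparable pair $(x,y)$ if it
puts $y$ before $x$. A family of linear extensions is a realizer exactly
when each incomparable ordered pair is reversed by some member.
Inequalities refer to the poset under discussion unless a linear order
is named.

By an \textit{upward drawing} we mean a crossing-free drawing of a
directed graph with strictly ascending polygonal edges. An edge
\textit{leaves} its lower end and \textit{enters} its upper end. The
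edges leaving a vertex are ordered from left to right, and so are the
edges entering it. The angle between two consecutive edges leaving a
vertex is a \textit{cup}, and the angle between two consecutive edges
entering a vertex is a \textit{cap}. A cup is \textit{exterior} if it
lies in the exterior region.

A directed path in a diagram is called a \textit{witnessing path}. A
directed path meets each horizontal line at most once, so two such paths
can be compared at any height that both of them reach. They can change
sides only by passing through a common vertex.

Let $u$ be an element of a poset with a plane diagram. Descend from $u$,
always along the left-most entering edge, until a minimal element is
reached. We denote the resulting witnessing path, and also its set of
vertices, by $\lambda(u)$. The path $\rho(u)$ is defined in the same way
with right-most entering edges. Both paths depend only on the part of
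the diagram formed by the elements $x\le u$. We will often use the
following fact and its mirror image:
\begin{equation}\label{eq:left}
\text{no witnessing path ending at $u$ is anywhere strictly left of
$\lambda(u)$.}
\end{equation}
Indeed, such a path would rejoin $\lambda(u)$ by an edge to the left of
a left-most entering edge.

\begin{lemma}\label{lem:escape}
From any point not on an upward drawing, there is a strictly descending
polygonal arc that avoids the drawing until it either passes below the
whole drawing or ends at a vertex, arriving through a cup. The same
holds for ascending arcs, with ``above'' and ``cap'' in place of
``below'' and ``cup.''
\end{lemma}

\begin{proof}
The horizontal lines through the vertices and bends divide the
complement of the drawing into convex cells. If the bottom of a cell is
more than a single point, then it contains a point not on the drawing,
and we descend through that point into a lower cell. If the bottom is a
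single point, then the sides of the cell are consecutive edges leaving a
vertex.
\end{proof}

\begin{lemma}\label{lem:zero}
If an $\AFB$-diagram for a poset $K$ has no exterior cup, then it
extends to a plane diagram for the poset obtained from $K$ by adding a
zero.
\end{lemma}

\begin{proof}
Fix a horizontal line below the diagram. For each minimal element in
turn, step vertically down into the exterior region and apply
Lemma~\ref{lem:escape} to everything drawn so far. The new arc stays in
the exterior region of the original diagram, and the earlier arcs have
created no cups. Hence it reaches the line, where we stop it. Finally,
join the ends of all these arcs by segments to one point below the line.
\end{proof}

\subsection{Planar Posets with a Zero}

The next proposition is the classical left-right description of planar
lattices and planar $st$-graphs; see~\cite{BFR,Kameda,KR}. We include a
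proof of the form that we use.

\begin{proposition}\label{pro:st}
Let $G$ be an upward drawing with a single source $0$ and a single sink
$1$, and write $x\prec y$ when $x\ne y$ and there is a directed path
from $x$ to $y$. There are linear extensions $L$ and $R$ of $\prec$ with
the following property. If $x$ and $y$ are incomparable in $\prec$, and
$x$ lies to the left of a directed path from $0$ to $1$ through $y$,
then $x<y$ in $L$ and $y<x$ in $R$. If $x$ lies to the right of such a
path, both inequalities are reversed.
\end{proposition}

\begin{proof}
In this proof, ``path'' means a directed path from $0$ to $1$. Let $x$
and $y$ be incomparable. Then $x$ lies on the same side of all paths
through $y$. Otherwise $x$ would lie between two of them, and following
a path through $x$ toward the height of $y$, we would meet one of the
two and find that $x$ and $y$ are comparable. So we may speak of $x$
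being left or right of $y$. A path through $x$ and a path through $y$
have no common vertex between the heights of $x$ and $y$. Thus $x$ is
left of $y$ if and only if $y$ is right of $x$.

Put $x<y$ in $L$ when $x\prec y$ or $x$ is left of $y$. It suffices to
exclude a cycle $x<y<z<x$. Such a cycle cannot use $\prec$ twice. If it
uses $\prec$ once, say $x\prec y$, then $z$ lies on both sides of a path
through $x$ and $y$. So suppose that $x$ is left of $y$, $y$ is left of
$z$, and $z$ is left of $x$, with labels chosen so that $y$ has the
middle height. Take paths $W$ through $y$ and $W'$ through $x$. Then
$W'$ is left of $W$ at the height of $x$ and right of $W$ at the height
of $z$. The two paths must therefore meet between the heights of $y$ and
$z$. Switching from one to the other there gives a path through $y$ with
$z$ on its left, a contradiction. The order $R$ is defined
symmetrically.
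\end{proof}

Given two linear extensions $L$ and $R$ of a poset, we call $(x,y)$ an
\textit{inside pair} if $x\not\le y$ in the poset but $x<y$ in both $L$
and $R$. These are the incomparable pairs that neither extension
reverses. The following lemma is a version of the analysis behind the
theorem of Trotter and Moore, as presented in~\cite{TW} and~\cite{AFB}.
Its proof uses the familiar device of completing an upward drawing to a
planar $st$-graph~\cite{DBT}.

\begin{lemma}\label{lem:LR}
Let $\mmD$ be a plane diagram for a poset $Q$ with a zero. Then $Q$ has
linear extensions $L$ and $R$ such that:
\begin{enumerate}
\item If $(x,y)$ is an inside pair and $x\le x'$, then $(x',y)$ is an
inside pair.
\item If $d\in\lambda(u)$, $x\le u$ and $x\not\le d$, then $d<x$ in $L$.
\item If $d\in\rho(u)$, $x\le u$ and $x\not\le d$, then $d<x$ in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a horizontal line above $\mmD$. From each maximal element in turn,
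use Lemma~\ref{lem:escape} to draw a new ascending edge that either
reaches this line or enters a vertex through a cap. Extend the edges
that reach the line to a new vertex $1$ above it. The result is an
upward drawing $G$ whose only source is the zero of $Q$ and whose only
sink is $1$. A new edge entering a vertex $t\in Q$ is never left-most or
right-most at $t$, so it lies between two edges of $\mmD$ entering $t$.
Apply Proposition~\ref{pro:st} to $G$, and restrict $L$ and $R$ to $Q$.
Then $(x,y)$ is an inside pair exactly when $x\prec y$ and $x\not\le y$.

For (1), take a directed path in $G$ from $x$ to $y$, and let $t$ be its
first vertex with $t\le y$ in $Q$. The edge $g$ by which the path enters
$t$ is new. Choose edges of $\mmD$ entering $t$ on either side of $g$,
and continue them downward in $\mmD$, toward the zero, until they first
meet. This gives a simple closed curve $J$ whose vertices are all at
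most $y$ in $Q$. The highest point of $J$ is $t$, and $g$ approaches $t$
from the interior of $J$. Hence $x$ is in the interior. No vertex on a
witnessing path from $x$ to $x'$ is at most $y$ in $Q$. Thus
$x'\not\le y$, and $x'$ is in the interior as well. A directed path in
$G$ from $x'$ to $1$ must meet $J$, and so $x'\prec y$.

For (2), note that $x\prec d$ is impossible. It would make $(x,d)$ an
inside pair, and then $(u,d)$ would be one by~(1), although $d\le u$. If
$d\prec x$, we are done. Otherwise $x$ and $d$ are incomparable in
$\prec$. Continue $\lambda(u)$ to a directed path ending at $1$. This
path contains $d$ and avoids $x$, and by~\eqref{eq:left} the vertex $x$
lies to its right. Therefore $d<x$ in $L$. Statement~(3) is symmetric.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $\mmD$ be a plane diagram for $P$. A non-empty chain
$C=[c_1<\dots<c_k]$ is a \textit{left spine} if it is a down set of $P$
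and, for each $i<k$, the edge $c_ic_{i+1}$ is the left-most edge leaving
$c_i$. A \textit{right spine} is defined symmetrically. Given a spine
$C$, the \textit{level} $\pi(y)$ of an element $y$ is the number of
elements $c\in C$ with $c\le y$. Clearly $x\le y$ implies
$\pi(x)\le\pi(y)$.

Any single minimal element is a spine. Theorem~\ref{thm:main} is
therefore a consequence of the following lemma, which is the statement
we prove by induction.

\begin{lemma}\label{lem:strong}
Let $C=[c_1<\dots<c_k]$ be a left or right spine in an $\AFB$-diagram
for $P$. Then $P$ has a realizer $L_1,L_2,L_3,L_4$ such that for every
$y\in P$:
\begin{enumerate}
\item[(A)] If $\pi(y)\ge1$, then in $L_1$ the element $y$ precedes every
$c\in C$ with $c\not\le y$.
\item[(B)] If $\pi(y)=0$, then $y$ precedes $c_1$ in at least one of
$L_1$ and $L_2$.
\end{enumerate}
\end{lemma}

For the rest of the section, we fix an $\AFB$-diagram for $P$ and a
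spine $C$. After reflecting the diagram if necessary, we may assume that
$C$ is a left spine. We first record how $C$ meets the paths
$\lambda(u)$.

\begin{proposition}\label{pro:spine}
Let $d\in\lambda(u)$ and $p=\pi(d)$. If $1\le p<\pi(u)$, then $d=c_p$,
and the edge of $\lambda(u)$ leaving $d$ is $c_pc_{p+1}$. In particular,
if $c_1\in\lambda(u)$, then $\lambda(u)$ contains every $c\in C$ with
$c\le u$.
\end{proposition}

\begin{proof}
Let $W$ be a witnessing path from $c_p$ to $u$ that begins with the edge
$c_pc_{p+1}$. Suppose that $d\ne c_p$, and take a witnessing path $W'$
from $c_p$ to $d$. Since $c_{p+1}\not\le d$ and $C$ is a left spine,
$W'$ starts strictly to the right of $W$. By~\eqref{eq:left}, it ends on
$W$ or to the left of $W$. So the two paths share a vertex above $c_p$,
which gives $c_{p+1}\le d$, a contradiction. Hence $d=c_p$.
By~\eqref{eq:left} again, the edge of $\lambda(u)$ leaving $c_p$ is not
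to the right of $c_pc_{p+1}$, so these edges coincide. The last
statement follows by taking $d=c_1,c_2,\dots$ in turn.
\end{proof}

Now we describe the pieces to be cut off. Let $K$ be a down set of $P$.
A non-empty set $H\subseteq P-K$ is a \textit{right branch} over $K$,
with \textit{root} $u\in K$ and \textit{base} $D=\rho(u)$, when the
following conditions hold:
\begin{enumerate}
\item[(i)] $H$ is an up set of $P$, and every edge entering an element
of $H$ comes from $H\cup D$.
\item[(ii)] If $d\in D-\{u\}$ and $e$ is the edge of $D$ leaving $d$,
then $e$ is the right-most edge from $d$ to $K$, and every edge from $d$
to $H$ is to the right of $e$.
\item[(iii)] $H\cup D\ne P$.
\end{enumerate}
A \textit{left branch} is defined by taking $D=\lambda(u)$ and
exchanging left and right in~(ii).

By~(i), the part of the diagram on $H\cup D$ is a diagram for that
subposet, $D$ is a down set in it, and its minimal elements are minimal
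in $P$. Deleting vertices and edges can only enlarge the exterior
region, so this is an $\AFB$-diagram. By~(ii), $D$ is a left spine in it
when $H$ is a right branch, and a right spine when $H$ is a left branch.
The part of the diagram on a down set $K$ is an $\AFB$-diagram as well.

\medskip
\noindent
\textbf{Reduction.}\quad
\textit{There are a down set $K\supseteq C$ whose diagram has no
exterior cup, and a partition of $P-K$ into $t\ge0$ branches over $K$,
such that the root $u$ of every right branch satisfies}
\begin{equation}\label{eq:rule}
\pi(u)=0\quad\text{or}\quad c_1\in\lambda(u).
\end{equation}

\begin{proof}
We start with $K=P$ and no branches. It suffices to show that whenever
the diagram of $K$ has an exterior cup, we can make $K$ smaller while
keeping all the other requirements. So suppose that the diagram of $K$
has an exterior cup at $u$, with left edge $e$ and right edge $f$.

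Call an edge of $K$ a \textit{right exit} if it leaves a vertex of
$\rho(u)-\{u\}$ to the right of $\rho(u)$, or if it leaves $u$ to the
right of $e$. Delete the vertices of $\rho(u)$ from the cover graph of
$K$, and let $B_R$ be the union of the components that contain the upper
end of a right exit. (A witnessing path has no chords, so these upper
ends have not been deleted.) Define \textit{left exits} and the set
$B_L$ symmetrically, using $\lambda(u)$ and $f$.

Form a simple closed curve by starting just below the lowest vertex of
$\rho(u)$, ascending along $\rho(u)$, passing from $u$ into the cup, and
returning through the exterior region of the diagram of $K$. This is
possible because the lowest vertex of $\rho(u)$ is accessible from
below. The curve meets the diagram of $K$ only in $\rho(u)$. Since
$\rho(u)$ uses right-most entering edges, the edges attached to the
curve on its right side are precisely the right exits. The Jordan curve
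theorem now gives:
\begin{equation}\label{eq:exit}
\text{every edge of $K$ with exactly one end in $B_R$ is a right exit.}
\end{equation}
Consequently, $B_R$ is an up set of $K$. It contains no element
$x\le u$, and it does not contain the upper end of $e$. The mirror
statements hold for $B_L$.

The sets $B_L$ and $B_R$ are disjoint. To see this, suppose that a
component of $B_L$ meets $B_R$. This component avoids $\rho(u)$, so it
is contained in $B_R$. By~\eqref{eq:exit}, some left exit is then also a
right exit. This cannot happen at $u$. At any other vertex, it would
place $\rho(u)$ to the left of $\lambda(u)$, contrary
to~\eqref{eq:left}.

We choose the side of the cut as follows. If $B_R\cap C=\emptyset$ and
$u$ satisfies~\eqref{eq:rule}, set $B=B_R$. Otherwise set $B=B_L$. We
check that $B\cap C=\emptyset$ in the second case too. If $B_R$ meets
$C$, then it contains $c_k$, and so the up set $B_L$, being disjoint
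from $B_R$, misses $C$. If~\eqref{eq:rule} fails, then $c_1\le u$ and
$c_1\notin\lambda(u)$. Here $c_1\notin B_L$, so if $B_L$ met $C$, some
edge $c_ic_{i+1}$ would be a left exit. Then $c_i\in\lambda(u)$. Since
$C$ is a down set, this forces $c_1\in\lambda(u)$, a contradiction.

Let $K'=K-B$, which is a down set containing $C$. The old branches with
roots in $K'$ are still branches over $K'$. Let $H$ be the union of $B$
and all old branches with roots in $B$. We claim that $H$ is a branch
over $K'$ with root $u$, a right branch if $B=B_R$ and a left branch if
$B=B_L$. The verification does not involve $C$, so by symmetry we may
take $B=B_R$.

An old branch that receives an edge from $B$ has its root in $B$.
Therefore $H$ is an up set of $P$. The upper end of $e$ lies outside
$H\cup\rho(u)$, which gives~(iii). All right exits lead into $B$, and
by~\eqref{eq:exit} they are the only edges from $K'$ to $B$. To finish
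the proof of (i) and~(ii), it remains to examine the edges from $K'$ to
an old branch $H'\subseteq H$.

Let $D'$ be the base of $H'$. If $D'\subseteq B$, there are no such
edges. Otherwise $D'$ has an edge $g$ from a vertex $d\in K'$ into $B$.
This edge is a right exit, so $d\in\rho(u)$ and $g$ is not the left-most
edge of $K$ leaving $d$. By~(ii) for $H'$, it follows that $H'$ is not a
left branch. Thus $H'$ is a right branch, and
$D'\cap K'=\rho(d)\subseteq\rho(u)$. Every edge from $K'$ to $H'$ leaves
a vertex of $\rho(d)$ to the right of $D'$. Unless that vertex is $u$,
the edge is therefore to the right of $\rho(u)$ too. This proves the
claim. As $B\ne\emptyset$, the process terminates.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:strong}]
We use induction on $|P|$. Take $K$ and branches $H_1,\dots,H_t$ as in
the Reduction, and let $u_j$ and $D_j$ be the root and base of $H_j$.
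By~(iii), the inductive hypothesis applies to $H_j\cup D_j$ with spine
$D_j$. Let $M_{j,1},\dots,M_{j,4}$ be the resulting realizer. (When
$t=0$, no hypothesis is needed.)

By Lemma~\ref{lem:zero}, we can add a zero to the diagram of $K$. Let
$L$ and $R$ be the linear extensions given by Lemma~\ref{lem:LR},
restricted to $K$. Let $E$ be the linear extension of $K$ that lists the
elements by increasing level and follows $R$ within each level. The
purpose of~\eqref{eq:rule} is to allow $E$ to take the place of $R$
along the base of a right branch.

\medskip
\noindent
\textbf{Claim 1.}\quad
\textit{Let $H_j$ be a right branch and let $d\in D_j$. If $x\le u_j$
and $x\not\le d$, then $d<x$ in $E$.}

\smallskip
By Lemma~\ref{lem:LR}(3), we have $d<x$ in $R$. So it is enough to show
that $\pi(x)\ge\pi(d)$. Suppose instead that $\pi(x)<p=\pi(d)$. Then
$\pi(u_j)\ge1$, and~\eqref{eq:rule} gives $c_1\in\lambda(u_j)$. By
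Proposition~\ref{pro:spine}, $c_p\in\lambda(u_j)$. Since $c_p\le d$, we
have $x\not\le c_p$, so $c_p<x$ in $L$ by Lemma~\ref{lem:LR}(2). Also,
$c_p\le d<x$ in $R$. As $c_p\not\le x$, the pair $(c_p,x)$ is an inside
pair. By Lemma~\ref{lem:LR}(1), so is $(u_j,x)$. This contradicts
$x\le u_j$ and proves Claim~1.

\medskip
\noindent
\textbf{The orders $L_1$ and $L_2$.}\quad
We obtain $L_1$ from $E$, and $L_2$ from $L$, by inserting the elements
of the branches. Each branch is inserted according to one of its own
linear extensions, as shown in the following table.
\[
\begin{array}{c|cc}
 & L_1 & L_2\\ \hline
\text{order on $K$} & E & L\\
\text{right branch $H_j$} & M_{j,1} & M_{j,2}\\
\text{left branch $H_j$} & M_{j,2} & M_{j,1}
\end{array}
\]
To insert $H_j$ according to $M$, define the \textit{anchor} of
$y\in H_j$ to be the last element of $D_j$ that precedes $y$ in $M$. Put
$y$ in the gap between its anchor and the next element of $K$. If $y$
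has no anchor, put it in the gap before all of $K$. Within a gap,
elements of $H_j$ are ordered by $M$, and different branches appear by
increasing index.

Since $D_j$ is a chain, the order that results on $H_j$ is that of $M$.
If $x\in K$, $y\in H_j$ and $x<y$, then $x\le d<y$ for some $d\in D_j$
by~(i), and the anchor of $y$ is at least $d$. Elements of different
branches are incomparable, and no element of a branch is less than an
element of $K$. Hence $L_1$ and $L_2$ are linear extensions of $P$.

We note three facts about an element $y\in H_j$. The first is immediate,
and the other two restate (B) and~(A) for the realizer of $H_j\cup D_j$.
\begin{enumerate}
\item[(a)] In both $L_1$ and $L_2$, the element $y$ precedes every
element of $K$ that follows $u_j$.
\item[(b)] If no element of $D_j$ is less than $y$, then $y$ precedes
all of $K$ in $L_1$ or in $L_2$.
\item[(c)] Otherwise, let $d(y)$ be the greatest element of $D_j$ that
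is less than $y$. Then $y$ lies in the gap following $d(y)$ in $L_1$ if
$H_j$ is a right branch, and in $L_2$ if $H_j$ is a left branch.
\end{enumerate}

\medskip
\noindent
\textbf{The orders $L_3$ and $L_4$.}\quad
In these two orders, each branch is consecutive. We refer to the
elements of $K$ and the sets $H_1,\dots,H_t$ as \textit{items}. Extend
$R$ to a linear order $R^*$ on the items by putting each $H_j$ in the
gap following $u_j$, with items in the same gap in any order. To obtain
$L_3$, replace each item $H_j$ in $R^*$ by its elements, ordered as in
$M_{j,3}$. This is a linear extension of $P$, because every element of
$K$ that is less than an element of $H_j$ is at most $u_j$.

Next, add a symbol $\infty$ at the end of $R^*$. For $x\in K$, let
$\kappa(x)$ be the first element $y$ in $R$ for which $(x,y)$ is an
inside pair, with $\kappa(x)=\infty$ if there is none. For a branch, set
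$\kappa(H_j)=H_j$. For $x,x'\in K$, the definition and
Lemma~\ref{lem:LR}(1) give
\begin{equation}\label{eq:kappa}
x<\kappa(x)\text{ in }R^*,\qquad\text{and}\qquad
x\le x'\ \Longrightarrow\ \kappa(x')\le\kappa(x)\text{ in }R^*.
\end{equation}
To obtain $L_4$, list the items so that $\kappa$ is \emph{decreasing} in
$R^*$, break ties by $R$, and replace each $H_j$ by its elements,
ordered as in $M_{j,4}$. By~\eqref{eq:kappa}, $L_4$ respects the order
on $K$. Moreover, $\kappa(u_j)$ belongs to $K\cup\{\infty\}$ and follows
$u_j$ in $R^*$, so it also follows $H_j$. Thus $u_j$ precedes $H_j$ in
$L_4$, and $L_4$ is a linear extension of $P$.

\medskip
\noindent
\textbf{Claim 2.}\quad
\textit{Every incomparable pair $(x,y)$ of $P$ is reversed by one of
$L_1$, $L_2$, $L_3$ and $L_4$.}

\smallskip
\noindent
\textbf{Case 1: $x,y\in K$.}
If $y<x$ in $L$ or in $R$, then $L_2$ or $L_3$ reverses the pair.
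Otherwise it is an inside pair. Then $\kappa(x)\le y<\kappa(y)$ in
$R^*$, and $L_4$ reverses it.

\smallskip
\noindent
\textbf{Case 2: $x,y\in H_j$.}
Our four orders agree on $H_j$ with $M_{j,1},\dots,M_{j,4}$, possibly
with the first two exchanged. So one of them reverses the pair.

\smallskip
\noindent
\textbf{Case 3: $x\in H_j$ and $y\notin H_j$.}
Let $Y$ be the item that equals or contains $y$. If $Y<H_j$ in $R^*$,
then $L_3$ reverses the pair. Otherwise
$\kappa(H_j)=H_j<Y\le\kappa(Y)$ in $R^*$, and $L_4$ reverses it.

\smallskip
\noindent
\textbf{Case 4: $x\in K$, $y\in H_j$ and $x\not\le u_j$.}
If $u_j<x$ in $L$, then $L_2$ reverses the pair, by~(a). If $u_j<x$ in
$R$, then $L_3$ reverses it. Otherwise $(x,u_j)$ is an inside pair. Then
$\kappa(x)\le u_j<H_j$ in $R^*$, and $L_4$ reverses $(x,y)$.

\smallskip
\noindent
\textbf{Case 5: $x\in K$, $y\in H_j$ and $x\le u_j$.}
If (b) applies to $y$, we are done. Otherwise let $d=d(y)$, and note
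that $x\not\le d$. If $H_j$ is a right branch, then $d<x$ in $E$ by
Claim~1, so $L_1$ reverses the pair by~(c). If $H_j$ is a left branch,
then $d<x$ in $L$ by Lemma~\ref{lem:LR}(2), so $L_2$ reverses it by~(c).
This proves Claim~2.

\medskip
\noindent
\textbf{Claim 3.}\quad
\textit{Conditions \textup{(A)} and \textup{(B)} hold for every
$y\in P$.}

\smallskip
When $y\in K$, both follow from the definition of $E$. So let
$y\in H_j$. By~(i), every witnessing path from $C$ to $y$ meets $D_j$.
If no element of $D_j$ is less than $y$, then $\pi(y)=0$, and (B)
follows from~(b). In the remaining case, let $d=d(y)$. Then
$\pi(y)=\pi(d)$.

If $H_j$ is a right branch, then by~(c), $y$ precedes in $L_1$ all
elements of $K$ whose level exceeds $\pi(y)$. This gives (A) and~(B). If
$H_j$ is a left branch and $\pi(d)=\pi(u_j)$, the same conclusion
follows from~(a).

Finally, suppose that $H_j$ is a left branch and $\pi(d)<\pi(u_j)$. By
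the choice of $d$, a witnessing path from $d$ to $y$ begins with an edge
into $H_j$. By~(ii), this edge is to the left of the edge of
$\lambda(u_j)$ leaving $d$. If $\pi(d)\ge1$,
Proposition~\ref{pro:spine} shows that the latter edge belongs to $C$,
which is impossible because $C$ is a left spine. So
$\pi(y)=\pi(d)=0$. Now $c_1\le u_j$ and $c_1\not\le d$, and
Lemma~\ref{lem:LR}(2) gives $d<c_1$ in $L$. By~(c), $y<c_1$ in $L_2$,
as (B) requires. This proves Claim~3, and with it
Lemma~\ref{lem:strong} and Theorem~\ref{thm:main}.
\end{proof}

\section{The Bound is Best Possible}\label{sec:sharp}

Let $Q$ be the poset in Figure~\ref{fig:gadget}. Its minimal elements
are $z,a_1,a_2,a_3$, and the lower covers of its other elements are as
follows.
\[
\begin{array}{c|ccccccc}
\text{element} & p & q & v & w & b_1 & b_2 & b_3\\ \hline
\text{covers} & a_1,z & z,a_2 & a_2,a_3 & a_1,a_3 & q,v & p,a_3 & p,q
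\end{array}
\]
Observe that $a_i<b_j$ if and only if $i\ne j$, that $z<b_j$ for every
$j$, and that $z$ is incomparable with both $v$ and $w$. Let $P$ consist
of four copies of $Q$ with the four copies of $z$ identified, and with
no comparabilities other than those within a copy. Then $P$ has $41$
points and height~$3$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.62,
  pt/.style={circle,draw,fill=white,inner sep=1.5pt}]
\node[pt,label=below:$a_1$] (a1) at (0,0) {};
\node[pt,label=below:$a_2$] (a2) at (5,0) {};
\node[pt,label=below:$a_3$] (a3) at (8,0) {};
\node[pt,label=below:$z$] (z) at (3,-2) {};
\node[pt,label=above left:$p$] (p) at (2,1) {};
\node[pt,label=left:$q$] (q) at (4,1) {};
\node[pt,label=below:$v$] (v) at (6,1) {};
\node[pt,label=right:$b_3$] (b3) at (3,2) {};
\node[pt,label=above:$b_1$] (b1) at (5,2) {};
\node[pt,label=above:$b_2$] (b2) at (4,4) {};
\node[pt,label=above:$w$] (w) at (4,6) {};
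\draw (z)--(2,-1)--(p); \draw (z)--(4,-1)--(q);
\draw (a1)--(p); \draw (a2)--(q); \draw (a2)--(v); \draw (a3)--(v);
\draw (p)--(b3); \draw (q)--(b3); \draw (q)--(b1); \draw (v)--(b1);
\draw (p)--(b2); \draw (a3)--(b2); \draw (a1)--(w); \draw (a3)--(w);
\end{tikzpicture}
\end{center}
\caption{The poset $Q$}
\label{fig:gadget}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We first give an $\AFB$-diagram for $P$. Draw $Q-\{z\}$ with straight
edges, using the coordinates
\begin{gather*}
a_1=(0,0),\quad a_2=(5,0),\quad a_3=(8,0),\quad
p=(2,1),\quad q=(4,1),\\
v=(6,1),\quad b_3=(3,2),\quad b_1=(5,2),\quad b_2=(4,4),\quad w=(4,6).
\end{gather*}
Place four horizontal translates of this drawing at intervals of $10$.
From each copy of $p$ and of $q$, descend vertically to height $-1$, and
then follow a segment to a common point $z$ at height $-2$. No edges
cross, and $z$ is the lowest point. From just below a copy of $a_1$ we
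can move to the left, and from just below a copy of $a_2$ or $a_3$ we
can move to the right, until we are clear of that copy. From there we
can ascend indefinitely. Hence all minimal elements are accessible from
below.

Now suppose that $P$ has a realizer consisting of three linear
extensions, and consider one copy of $Q$. No linear extension reverses
two of the pairs $(a_i,b_i)$. We may therefore name the three extensions
$N_1,N_2,N_3$, in a way that depends on the copy, so that
\[
z<b_i<a_i\quad\text{in $N_i$},\qquad i=1,2,3.
\]
Some extension puts $w$ before $z$. It puts $a_1$ and $a_3$ before $z$,
so it is $N_2$. Some extension puts $v$ before $z$. It puts $a_2$ and
$a_3$ before $z$, so it is $N_1$. Thus $N_3$ is the only member of the
realizer in which $a_3$ follows $z$.

Among the four copies, there are two for which $N_3$ is the same
extension $N$. We mark the elements of the second of these with primes.
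The pairs $(a_3,b_1')$ and $(a_3',b_1)$ are incomparable in $P$. An
extension that reverses the first has $z<b_1'<a_3$, and one that
reverses the second has $z<b_1<a_3'$. So both pairs are reversed by $N$,
and
\[
a_3<b_1<a_3'<b_1'<a_3\quad\text{in $N$}.
\]
This contradiction shows that $\dim(P)\ge4$. Equality follows from
Theorem~\ref{thm:main}.
\end{proof}

\section{Closing Comments and Open Problems}\label{sec:close}

The class of $\AFB$-posets was introduced in~\cite{AFB} because of its
connection with the layers in an unfolding of a planar poset.
Theorems~\ref{thm:main} and~\ref{thm:sharp} show that passing from
planar posets with a zero to this larger class raises the maximum
dimension by exactly one.

The idea of forcing a fourth linear extension by gluing copies of a
small poset at one vertex was used by Felsner, Trotter and
Wiechert~\cite{FTW} for posets with outerplanar cover graphs. Their
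example consists of at least $17$ diamonds that share a side vertex, and
it is not an $\AFB$-poset. In any plane diagram, two of the diamonds lie
on the same side of the shared vertex, so one encloses the minimal
element of the other. Our example has height~$3$, which suggests the
following question.

\begin{question}
Is there an $\AFB$-poset of height~$2$ and dimension~$4$?
\end{question}

A minimal element can lie on the boundary of the exterior region without
being accessible from below, since the exterior region may touch it only
in a cup. Both Lemma~\ref{lem:zero} and the closed curve in the
Reduction need access from below, so our proof does not cover such
diagrams.

\begin{question}
Suppose that $P$ has a plane diagram in which every minimal element is
on the boundary of the exterior region. Must $\dim(P)\le4$?
\end{question}

\end{document}
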